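\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\title[Commensurated subgroups of Neretin groups]{An elementary proof of the trichotomy for commensurated subgroups of Neretin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Trd}{\mathcal{T}_{d,k}}
\newcommand{\aaut}{\mathrm{AAut}(\mathcal{T}_{d,k})}
\newcommand{\aut}{\mathrm{Aut}(\mathcal{T}_{d,k})}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tr}[2]{(#1\ \,#2)}

\begin{document}

\begin{abstract}
Le Boudec and Wesolek proved that an infinite proper commensurated subgroup of the tree almost automorphism group $\aaut$ has compact open closure. We give a short proof whose only outside ingredient is the Baire category theorem. It rests on a commutator identity and on the study of transpositions of balls.

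A brief additional argument shows that such a subgroup has finite index in its closure. Thus $\aaut$ has exactly three commensurability classes of commensurated subgroups, even when non-closed subgroups are counted.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Almost automorphism groups of trees, introduced by Y.~Neretin \cite{Ner}, are basic examples of simple totally disconnected locally compact groups. Their simplicity is due to C.~Kapoudjian \cite{Kap}.

Fix $d,k\geq 2$, and let $\Trd$ be the rooted tree whose root has $k$ children and whose other vertices have $d$ children. A homeomorphism of the boundary $\partial\Trd$ is an \textbf{almost automorphism} if the boundary can be cut into finitely many balls, each of which it maps homothetically onto a ball. These homeomorphisms form the group $\aaut$. It is topologized by declaring the profinite group $\aut$ to be an open subgroup; see \cite{CdM}.

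\subsection{Commensurated subgroups}

Two subgroups are \textbf{commensurable} when their intersection has finite index in each, and a subgroup is \textbf{commensurated} when it is commensurable with all of its conjugates. Our purpose is to give a simple proof of the main theorem of A.~Le Boudec and P.~Wesolek \cite[Theorem 1.6]{LBW}.

\begin{thm}[Le Boudec--Wesolek; see Theorem~\ref{thm:main}]\label{thm:intro}
A commensurated subgroup of $\aaut$ is finite, has compact open closure, or is all of $\aaut$. The closed commensurated subgroups therefore fall into exactly three commensurability classes.
\end{thm}

Commensurated subgroups need not be closed \cite[Example 4.4]{LBW}. Our method also shows that the non-closed ones contribute no further class, a statement we have not found in the literature.

\begin{thm}[See Theorem~\ref{thm:abstract}]\label{thm:intro-abstract}
Every infinite proper commensurated subgroup of $\aaut$ is commensurable with $\aut$.
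\end{thm}

\subsection{Earlier work and the present proof}

The only earlier proof of Theorem~\ref{thm:intro} known to us is the original one. P.-E.~Caprace and Le Boudec \cite{CLB} have since developed a general theory for finitely generated groups with micro-supported actions, which recovers the result of \cite{LBW} on Thompson's group $T$. In another direction, W.~Lederle \cite{Led} showed that the analogue of the three-class statement fails for Thompson's group $V$. A counterpart of Theorem~\ref{thm:intro-abstract} for certain Burger--Mozes groups was obtained by F.~Le Ma\^{\i}tre and Wesolek \cite{LMW}.

The proof in \cite{LBW} first shows that a proper commensurated subgroup contains no translation. A structure theorem for translation-free subgroups then makes it locally elliptic. The Schlichting--Bergman--Lenstra theorem \cite{Sch,BL} and a theorem of V.~P.~Platonov \cite{Pla} are used to pass to a locally elliptic commensurated subgroup containing $\aut$, and an analysis of ``breaking sequences'' shows this subgroup to be compact. Openness comes last, from a deep theorem of Caprace, C.~Reid and G.~Willis on simple groups \cite{CRW}.

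We prove openness \emph{before} compactness, and need none of these results. Call an element \textbf{contracting} if it maps some ball onto a proper subset of that ball. There are three steps.
\begin{enumerate}
\item A proper commensurated subgroup has no contracting element.
\item An infinite closed commensurated subgroup is open.
\item An open commensurated subgroup with no contracting element is compact.
\end{enumerate}

Step (1) is the classical double commutator trick, essentially as in \cite[Proposition 5.2]{LBW}. The simplification lies in the other two steps. Step (2) combines Baire's theorem, which is used differently in \cite[Lemma 2.9]{LBW}, with the infinite repetition trick of R.~D.~Anderson \cite{And}. In step (3) we look only at the transpositions of balls that the subgroup contains, in the manner of Jordan's theorem on primitive groups containing a transposition. The key point is that every open subgroup of finite index contains all the small ones. Two ideas in this step come from \cite[Lemma 5.4 and Theorem 5.10]{LBW}: level transitivity forbids changes of scale, and a subgroup can be compared with its shift along a ray. Finally, Theorem~\ref{thm:intro-abstract} uses a diagonal argument modelled on that of J.~Dixon, P.~Neumann and S.~Thomas \cite{DNT}.

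\section{Preliminaries}

Throughout, $G:=\aaut$, $K:=\aut$, $X:=\partial\Trd$, and $[x,y]:=xyx^{-1}y^{-1}$.

\subsection{Notation for $\Trd$}

The word \textbf{vertex} will always mean a vertex other than the root. We write vertices as words, so that the children of $u$ are $u0,\dots,u(d-1)$. The \textbf{level} $|u|$ is the distance from $u$ to the root. Distinct vertices with the same parent are \textbf{siblings}. A \textbf{ball} is a set
\[
B_u:=\{u\xi\mid \xi\in\{0,\dots,d-1\}^{\mathbb N}\}\subsetneq X.
\]
Two balls are nested or disjoint, and $v$ lies \textbf{below} $u$ if $B_v\subseteq B_u$.

\subsection{The group $\aaut$}

We say that $g\in G$ is \textbf{regular} at $u$ if it maps $B_u$ homothetically onto a ball $B_v$, that is, by an isomorphism of the subtrees below $u$ and $v$. We then write $g(u)=v$. Each $g\in G$ is regular at all but finitely many vertices. If $g$ is regular at the children of $u$ and sends them to the children of a single vertex, then $g$ is regular at $u$.

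Let $G_u$ and $K_u$ be the subgroups of $G$ and $K$ consisting of the elements supported in $B_u$. The group $K_u$ is transitive on the vertices of any given level below $u$. The compact open subgroups $K^{(n)}:=\prod_{|u|=n}K_u$, for $n\geq1$, form a basis of identity neighborhoods. Since elements with disjoint supports commute,
\begin{equation}\label{eq:local}
[f,y]=[x,y]\quad\text{whenever $x,y\in G_v$ and $f\in G$ agrees with $x$ on $B_v$.}
\end{equation}
For disjoint balls $B_u$ and $B_v$, the \textbf{transposition} $\tr{u}{v}\in G$ exchanges $u\xi$ with $v\xi$ for every $\xi$ and fixes all other points.

\begin{lem}\label{lem:extend}
Let $Y$ be a ball or all of $X$. Let $B_{u_1},\dots,B_{u_r}$ and $B_{v_1},\dots,B_{v_r}$ be two families of disjoint balls in $Y$, neither of which covers $Y$. Then some $g\in G$ supported in $Y$ satisfies $g(u_i\xi)=v_i\xi$ for all $i$ and $\xi$. In particular, the groups $K_u$ are all conjugate in $G$.
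\end{lem}

\begin{proof}
Complete both families to partitions of $Y$ into balls. The sizes of the two partitions are congruent modulo $d-1$, so we can make them equal by subdividing added balls. Now match the added balls in any order.
\end{proof}

The next lemma is the infinite repetition trick.

\begin{lem}\label{lem:repeat}
Let $v$ be a vertex and $w:=v01$. There are $t\in G_v$ and a homomorphism $K_w\to K_v$, $a\mapsto\hat a$, such that $[\hat a,t]=a$ for all $a\in K_w$.
\end{lem}

\begin{proof}
Take $t\in G_v$ with $t(v0\xi)=v00\xi$. The elements $t^nat^{-n}\in K_{v0^{n+1}1}$, for $n\geq0$, are supported in disjoint balls. Their product $\hat a$ is an element of $K_v$, and $t\hat at^{-1}=a^{-1}\hat a$.
\end{proof}

The following is immediate from the simplicity of $G$. We include the standard argument so that all $d$ and $k$ are covered without citation.

\begin{lem}\label{lem:normal}
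If a normal subgroup $N$ of $G$ contains some $[G_v,G_v]$, then $N=G$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:repeat} and~\ref{lem:extend}, $N$ contains every $K_u$. It thus contains a transposition of siblings, and hence, by Lemma~\ref{lem:extend}, every transposition whose support is not all of $X$. As $\tr{u}{u'}=\prod_i\tr{ui}{u'i}$, it contains all transpositions.

Let $g\in G$ be regular at the parts of a partition $\mathcal P$ of $X$ into balls. We show that $g\in N$ by induction on $|\mathcal P|$. Multiplying $g$ on the left by transpositions, we may permute the parts of $g\mathcal P$ at will. If $|\mathcal P|=k$, both partitions consist of the balls of level one, and we can arrange that $g\in K^{(1)}\leq N$. Otherwise each partition contains a full set of $d$ siblings of level at least two, namely a deepest part and its siblings. We can arrange that $g$ sends one set to the other. Then $g$ is regular at the parent, and $\mathcal P$ can be coarsened.
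\end{proof}

\subsection{Commensurated subgroups}

A subgroup $A$ is \textbf{virtually contained} in $\Lambda$ if $|A:A\cap\Lambda|<\infty$. When $\Lambda$ is commensurated, this property passes to all conjugates of $A$. The closure of a commensurated subgroup is commensurated, since $\Lambda\subseteq Fg\Lambda g^{-1}$ with $F$ finite implies $\ol\Lambda\subseteq Fg\ol\Lambda g^{-1}$.

\section{Technical results for commensurated subgroups}

\subsection{Subgroups with a contracting element}

\begin{prop}\label{prop:contracting}
If a commensurated subgroup $\Lambda\leq G$ has a contracting element, then $\Lambda=G$.
\end{prop}

\begin{proof}
Take $\gamma\in\Lambda$ and a ball $B$ with $\gamma(B)\subsetneq B$, and choose $B_v\subseteq B\setminus\gamma(B)$. Let $x,y\in G_v$. For $n\geq1$ the set $\gamma^n(B_v)\subseteq\gamma(B)$ misses $B_v$, so $[x,\gamma^n]$ agrees with $x$ on $B_v$. By \eqref{eq:local},
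\[
[x,y]=[[x,\gamma^n],y]=(x\gamma^nx^{-1})\,\gamma^{-n}\,(y\gamma^ny^{-1})\,(yx\gamma^{-n}x^{-1}y^{-1}).
\]
Given $g\in G$, commensuration provides $n\geq1$ for which all four factors lie in $g\Lambda g^{-1}$. The normal subgroup $\bigcap_{g\in G}g\Lambda g^{-1}$ thus contains $[G_v,G_v]$, and Lemma~\ref{lem:normal} applies.
\end{proof}

\subsection{Closed commensurated subgroups}

\begin{lem}\label{lem:induce}
Let $\Lambda\leq G$ be commensurated and let $v$ be a vertex. If each element of $K_v$ agrees on $B_v$ with some element of $\Lambda$, then $K$ is virtually contained in $\Lambda$.
\end{lem}

\begin{proof}
Take $w$, $t$ and $a\mapsto\hat a$ from Lemma~\ref{lem:repeat}. Let $L$ be the group of those $\lambda\in\Lambda$ that agree on $B_v$ with $\hat a$ for some $a\in K_w$. By \eqref{eq:local}, this $a$ is given by
\[
a=[\lambda,t]=\lambda\cdot t\lambda^{-1}t^{-1}.
\]
The homomorphism $L\to K_w$, $\lambda\mapsto a$, is onto by hypothesis. The formula shows that it maps the finite index subgroup $L\cap t^{-1}\Lambda t$ into $\Lambda$. Hence $K_w$ is virtually contained in $\Lambda$. The same then holds for all its conjugates $K_u$, for the finite direct product $K^{(1)}$, and so for $K$.
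\end{proof}

\begin{prop}\label{prop:open}
Every infinite closed commensurated subgroup $H\leq G$ is open.
\end{prop}

\begin{proof}
Fix a countably infinite subgroup $C\leq H$. For each $g\in G$, the group $C\cap g^{-1}Hg$ has finite index in $C$ and is thus non-trivial. Hence $G$ is the union of the countably many closed sets
\[
\{g\in G\mid gcg^{-1}\in H\},\qquad c\in C\setminus\{1\}.
\]
By Baire's theorem, the set attached to some $c$ contains a coset $K^{(n)}g$. The element $h:=gcg^{-1}$ is non-trivial, and $xhx^{-1}\in H$ for all $x\in K^{(n)}$.

Choose $v$ with $|v|\geq n$ and $h(B_v)\cap B_v=\emptyset$. For $x\in K_v$, the commutator $[x,h]$ lies in $H$ and agrees with $x$ on $B_v$. By Lemma~\ref{lem:induce}, the closed subgroup $H\cap K$ has finite index in $K$, so it is open.
\end{proof}

\subsection{Open commensurated subgroups}

Commensuration enters this subsection only through the following lemma.

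\begin{lem}\label{lem:small}
Let $H\leq G$ be open and commensurated, and let $g\in G$. There is $n$ such that $g\tr{u}{v}g^{-1}\in H$ whenever $\tr{u}{v}\in H$ and $|u|=|v|>n$.
\end{lem}

\begin{proof}
The subgroup $H\cap g^{-1}Hg$ is open and of finite index in $H$, so its normal core $N$ in $H$ contains some $K^{(n)}$. Let $\tr{u}{v}\in H$ with $|u|=|v|>n$, and pick a sibling $u'$ of $u$. Then $\tr{u}{u'}\in N$. The transpositions $\tr{u}{u'}$ and $\tr{u}{v}$ either coincide or generate a copy of $\mathrm{Sym}(3)$ in $H$, in which they are conjugate. Thus $\tr{u}{v}\in N\leq g^{-1}Hg$.
\end{proof}

\begin{prop}\label{prop:compact}
Every open commensurated subgroup $H\leq G$ with no contracting element is compact.
\end{prop}

\begin{proof}
Fix $m$ with $K^{(m)}\leq H$. We start with two observations.

\smallskip
(A) \textit{If $u$ and $v$ lie below the same vertex of level $m$ and $h(B_u)=B_v$ for some $h\in H$, then $|u|=|v|$. In particular, the $H$-orbit of a ball contains only finitely many balls.}

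Indeed, if say $|v|>|u|$, then some $x\in K^{(m)}$ moves $v$ strictly below $u$, and $xh$ is contracting.

\smallskip
For disjoint balls $B_u$ and $B_v$ of level at least $m$, write $u\sim v$ if $\tr{u}{v}\in H$. Siblings of level greater than $m$ are related. Moreover, $u\sim v\sim w$ implies $u\sim w$ when the three balls are pairwise disjoint.

\smallskip
(B) \textit{If $u\sim v$ and $h\in H$ is regular at $u$ and $v$, with $h(u)$ and $h(v)$ of level at least $m$, then $h(u)\sim h(v)$.}

Indeed, after multiplying $h$ on the left by an element of $K_{h(u)}K_{h(v)}\leq H$, we have $h(u\xi)=h(u)\xi$ and $h(v\xi)=h(v)\xi$. Then $h$ conjugates $\tr{u}{v}$ to $\tr{h(u)}{h(v)}$.

\smallskip
Call a vertex $q$ of level at least $m$ \textbf{linked} if two of its grandchildren with different parents are related. As $K_q$ is transitive on such pairs, this is equivalent to $q00\sim q10$. We now assume that $H$ is not compact and contradict (A).

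\medskip\noindent
\textbf{Claim 1.} \textit{There are linked vertices of arbitrarily large level.}

Fix $\ell\geq m$. By (A) there is $n\geq m$ such that no ball of level at least $n$ is in the $H$-orbit of a ball of level less than $\ell+2$. If $h\in H$ is regular at all vertices of level $n$, then the images of these vertices determine the coset $hK^{(n)}$, and (A) leaves finitely many possibilities. Since $H$ is not compact, some $h\in H$ fails to be regular at a vertex of level $n$.

Let $p$ be a deepest vertex at which $h$ is not regular, so $|p|\geq n$. Then $h$ is regular at the children of $p$. Their images have level at least $\ell+2$ and do not all have the same parent. By (B), we find among these images two vertices $u\sim v$ with different parents.

Let $q$ be the grandparent of $u$, so $|q|\geq\ell$. If $v$ lies below $q$, then $|v|=|u|$ by (A), and $q$ is linked. Otherwise $B_v$ is disjoint from $B_q$. Some element of $K_q$ then fixes $v$ and sends $u$ to a grandchild $u'$ of $q$ with another parent. By (B) we have $u\sim v\sim u'$, and again $q$ is linked.

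\medskip\noindent
\textbf{Claim 2.} \textit{There is a vertex $a$ such that $a0^j$ is linked for all $j\geq0$.}

Infinitely many linked vertices lie below some vertex $b$ of level $m$. Moving them by $K_b$, we see that $b0^j$ is linked for infinitely many $j$. Apply Lemma~\ref{lem:small} to an element $t\in G$ with $t(b\xi)=b0\xi$: for all large $j$, if $b0^j$ is linked, then so is $b0^{j+1}$. Hence $b0^j$ is linked for all large $j$, which proves the claim.

\medskip\noindent
\textbf{Claim 3.} \textit{We have $a0^{j+1}\sim a10^j$ for all $j\geq1$.}

The case $j=1$ says that $a$ is linked. If the claim holds for $j$, then $a0^j1\sim a0^{j+1}\sim a10^j$, so $H$ contains $\tau:=\tr{a0^j1}{a10^j}$. Since $a0^j$ is linked, $a0^{j+2}\sim a0^j10$. Applying $\tau$ gives $a0^{j+2}\sim a10^{j+1}$, completing the induction.

\medskip
Finally, take $g\in G$ with $g(a0\xi)=a00\xi$ and $g(a1\xi)=a1\xi$. For large $j$, Claim~3 and Lemma~\ref{lem:small} give $a0^{j+2}\sim a10^j$. These two vertices lie below $a$ and have different levels, contradicting (A).
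\end{proof}

\section{Commensurated subgroups of $\aaut$}

\subsection{The trichotomy}

\begin{thm}\label{thm:main}
If $\Lambda$ is an infinite proper commensurated subgroup of $G$, then $\ol\Lambda$ is compact and open. Every closed commensurated subgroup of $G$ is commensurable with exactly one of $\{1\}$, $K$ and $G$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:contracting}, $\Lambda$ has no contracting element. The contracting elements form an open set, because the setwise stabilizer of a ball is open, so $\ol\Lambda$ has none either. The commensurated subgroup $\ol\Lambda$ is open by Proposition~\ref{prop:open}, and hence compact by Proposition~\ref{prop:compact}.

The second assertion follows, since compact open subgroups are commensurable with one another, $K$ is infinite, and $G$ is not compact.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\subsection{Non-closed subgroups}

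Lemma~\ref{lem:induce} does not require $\Lambda$ to be closed. To prove Theorem~\ref{thm:intro-abstract}, it is thus enough to replace Baire's theorem with a diagonal argument.

\begin{thm}\label{thm:abstract}
Every infinite proper commensurated subgroup $\Lambda\leq G$ is commensurable with $K$. In particular, $|\ol\Lambda:\Lambda|<\infty$.
\end{thm}

\begin{proof}
As $\ol\Lambda$ is compact and open, it suffices to show that $K$ is virtually contained in $\Lambda$. The orbits of $\ol\Lambda$ on $X$ are infinite, hence so are those of $\Lambda$. Passing to a convergent sequence in an orbit, we find $\xi\in X$ and $\lambda_1,\lambda_2,\ldots\in\Lambda$ such that the points $\xi_i:=\lambda_i(\xi)$ have pairwise disjoint open neighborhoods $W_i$. For $i<j$, put $\lambda_{ij}:=\lambda_j\lambda_i^{-1}$, so that $\lambda_{ij}(\xi_i)=\xi_j$.

Treating the pairs $i<j$ one at a time, we choose balls $B_{ij}$ such that all the sets $B_{ij}$ and $\lambda_{ij}(B_{ij})$ are pairwise disjoint and contain no $\xi_n$. If $Z$ is the union of the finitely many sets already obtained, then $(W_i\setminus Z)\cap\lambda_{ij}^{-1}(W_j\setminus Z)$ is a neighborhood of $\xi_i$, and any ball in it that avoids $\xi_i$ will do.

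Suppose that $K$ is not virtually contained in $\Lambda$. By Lemma~\ref{lem:induce}, for each $i<j$ there is $x_{ij}\in K$ supported in $B_{ij}$ that agrees on $B_{ij}$ with no element of $\Lambda$. Set $x:=\prod_{i<j}x_{ij}\in K$. The subgroup $\Lambda\cap x^{-1}\Lambda x$ has finite index in $\Lambda$, so it contains some $\lambda_{ij}$. Then $x\lambda_{ij}^{-1}x^{-1}\lambda_{ij}$ lies in $\Lambda$. Since $x$ is trivial on $\lambda_{ij}(B_{ij})$, this element agrees with $x_{ij}$ on $B_{ij}$, a contradiction.
\end{proof}

\end{document}
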